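# A short proof of Causey's theorem on the James index of an operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey introduced an ordinal index $\mathcal J$ that characterizes weak compactness, and proved that the operators with $\mathcal J(A)\le\omega^{\omega^\xi}$ form a closed operator ideal. The difficult point is closure under addition. We prove it from a pigeonhole lemma and one short induction, which has no separate successor and limit cases and uses no earlier Ramsey theorem. We also prove all the other assertions of Causey's theorem.

## 1. Introduction

As in [1], Banach spaces are real, operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. A *word* is a finite sequence, possibly empty. A word $(y_1,\dots,y_n)$ in a Banach space is *$\varepsilon$-separated* if
$$\operatorname{dist}\bigl(\operatorname{co}\{y_1,\dots,y_m\},\ \operatorname{co}\{y_{m+1},\dots,y_n\}\bigr)\ge\varepsilon\qquad(1\le m<n).$$
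For an operator $A:X\to Y$, let $J(A,\varepsilon)$ be the tree of words $(x_i)$ in $B_X$ such that $(Ax_i)$ is $\varepsilon$-separated. The *James index* of $A$ is
$$\mathcal J(A)=\sup_{\varepsilon>0}o\bigl(J(A,\varepsilon)\bigr),$$
where $o$ is the order of a tree, recalled in Section 2. Let $\mathscr J_\zeta$ be the class of operators with $\mathcal J(A)\le\zeta$.

**Theorem** (Causey [1, Theorems 1.1 and 2.1]).

(a) *For every ordinal $\xi$, the class $\mathscr J_{\omega^{\omega^\xi}}$ is a closed operator ideal.*

(b) *The union of the classes $\mathscr J_\zeta$ is the class of weakly compact operators.*

(c) *$\mathscr J_\omega$ is the class of super weakly compact operators, that is, those whose ultrapowers are all weakly compact.*

(d) *For every $\zeta$, some weakly compact operator lies outside $\mathscr J_\zeta$. Its domain can be taken separable if $\zeta$ is countable. In particular, $\mathscr J_\zeta\subsetneq\mathscr J_\xi$ for some $\xi>\zeta$.*

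(e) *An operator with separable domain is weakly compact if and only if its index is countable. Moreover, $\mathcal J$ is a coanalytic rank on the weakly compact operators between separable Banach spaces.*

### Previous proofs

Nearly all the difficulty lies in showing that the class in (a) is closed under addition. Causey's proof [1, Section 5] has five stages:

1. It introduces minimal trees, their products and extended monotone maps, and imports four coloring results from [2].
2. It stabilizes colorings across the levels of a product tree.
3. It proves a Ramsey theorem for pairs in trees, starting from the finite Ramsey theorem and treating successor and limit ordinals separately.
4. It uses two more transfinite inductions to handle the dependence of the separating functionals on the branch.
5. It finishes with two rounds of stabilization and a shuffling lemma.

Causey and Doebele [3] gave a second proof of the Ramsey theorem for pairs, through a stronger structural theorem. That work concerns the combinatorial step, and we do not reprove its structural conclusion. I know of no other proof of (a).

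### What is new

The contribution is a simpler proof of closure under addition. Lemma 1, Lemma 2 and Proposition 3 replace all five stages, including the imported results. They give the same constant as [1, Lemma 3.5] and use only Hahn–Banach and elementary ordinal arithmetic. Three changes make this possible.

- We induct on the natural sum of the ranks of the *monochromatic* families, rather than on the rank of the tree being colored. No homogeneous tree has to be constructed.
- Each word carries its own coloring. The dependence of the functionals on the branch then needs no separate treatment.
- We color once, and split each monochromatic word into its odd and even terms. This replaces the last stage.

The induction is modeled on the Erdős–Szekeres proof of the finite Ramsey theorem [4]. For a fixed two-coloring of a tree, the inequality in Lemma 2 is essentially [1, Lemma 5.4]. Coloring by approximate values of separating functionals is also Causey's idea. Lemma 1 is a form of a known pigeonhole principle for natural sums (compare [2]), and ordinal-valued Ramsey numbers were studied earlier by Kříž and Thomas [7]. The arguments in Section 5 are standard, largely follow [1], and are included for completeness.

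## 2. Ranks

A *tree* is a set of words that contains the empty word and is closed under initial segments. For $u\in T$, put $T/u=\{v:uv\in T\}$. If $T$ has an infinite branch, its *rank* is $r(T)=\infty$, which exceeds every ordinal. Otherwise the rank is defined recursively by
$$r(T)=\sup\{r(T/x)+1:(x)\in T\},\qquad \sup\emptyset=0.$$
The $\alpha$-th derived tree is $T^\alpha=\{u\in T:r(T/u)\ge\alpha\}$, and the order of $T$ is $o(T)=r(T)+1$. Thus
$$A\in\mathscr J_\zeta\iff r(J(A,\varepsilon))<\zeta\ \text{ for every }\varepsilon>0.$$

We use two standard facts.

**(R1)** If $\varphi$ is an ordinal-valued function on $T$ with $\varphi(ux)<\varphi(u)$ whenever $ux\in T$, then $r(T)\le\varphi(\emptyset)$. In particular, $r(S)\le r(T)$ if some map, applied letter by letter, sends $S$ into $T$.

**(R2)** If $r(T)\ge\alpha$, then $r(T)=\alpha+r(T^\alpha)$.

Fact (R1) follows by induction on $\varphi(\emptyset)$. Fact (R2) is clear if $r(T)$ is $\alpha$ or $\infty$. Otherwise it follows by induction on $r(T)$: restrict the supremum to $(x)\in T^\alpha$ and use $(T/x)^\alpha=T^\alpha/x$.

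Let $\deg T$ be the leading exponent in the Cantor normal form of $r(T)$, so that
$$\omega^{\deg T}\le r(T)<\omega^{\deg T+1}\qquad\text{when }1\le r(T)<\infty.$$
Put $\deg T=0$ if $r(T)=0$, and $\deg T=\infty$ if $r(T)=\infty$.

The *natural sum* $\oplus$ adds Cantor normal forms coefficient by coefficient. It is strictly increasing in each argument. For every $\gamma$, the ordinals below $\omega^\gamma$ are closed under $\oplus$.

A *subword* is a subsequence, not necessarily consecutive. To *split* a word is to partition its positions into sets, possibly empty, and take the corresponding subwords.

**Lemma 1.** *Let $T,T_1,\dots,T_k$ be trees such that every $u\in T$ splits into subwords $u_1\in T_1,\dots,u_k\in T_k$. If $r(T_i)<\omega^\gamma$ for all $i$, then $r(T)<\omega^\gamma$.*

*Proof.* Let $\varphi(u)$ be the maximum of $\bigoplus_i r(T_i/u_i)$ over the finitely many such splittings of $u$. Given $ux\in T$, delete the last letter $x$ from a splitting that attains $\varphi(ux)$. This gives a splitting of $u$ with a strictly larger sum, so $\varphi(ux)<\varphi(u)$. By (R1), $r(T)\le\bigoplus_i r(T_i)<\omega^\gamma$. ∎

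## 3. The coloring lemma

Fix a finite nonempty set $C$ of colors. A *colored word* is a word together with a color for each pair of positions $i<j$. Subwords inherit the coloring. A *family* is a nonempty set of colored words that is closed under subwords. It may contain several colorings of the same word.

An underline means that the colors are forgotten. If $F$ is a family, then $\underline F$ is a tree, and we write $r(F)=r(\underline F)$ and $\deg F=\deg\underline F$.

For $c\in C$, let $F_c$ be the family of those members of $F$ in which every pair has color $c$. It contains all members of length at most one. Hence $r(F)\ge1$ implies $r(F_c)\ge1$.

**Lemma 2.** *If $F$ is a family and $r(F_c)<\infty$ for all $c\in C$, then*
$$\deg F\le\bigoplus_{c\in C}\deg F_c.$$

*Proof.* We use induction on $\bigoplus_c r(F_c)$. Put $\alpha_c=\deg F_c$ and $\gamma=\bigoplus_c\alpha_c$. We must show that $r(F)<\omega^{\gamma+1}$, so we may assume $r(F)\ge\omega^\gamma$.

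If $H\subseteq F$ is a family with $r(H_c)<r(F_c)$ for at least one $c$, the induction hypothesis gives
$$\deg H\le\bigoplus_{e\in C}\deg H_e\le\gamma.\tag{1}$$

Let $s\in F$ have length $n$, and let $p\in C^n$. For a colored word $t$, color the concatenation $st$ as follows. Keep the colors within $s$ and within $t$, and give color $p_i$ to every pair that joins position $i$ of $s$ to a position of $t$. Let $N(s,p)$ be the set of those $t$ for which the result belongs to $F$. This is a subfamily of $F$. Write $N(s,c)$ when $p$ is constantly $c$, and set
$$G(c)=\{s\in F:\ r(N(s,c))\ge\omega^\gamma\}.$$
We have $N(\emptyset,c)=F$, and passing to a subword of $s$ can only enlarge $N(s,c)$. So $G(c)$ is also a subfamily of $F$.

*Step 1: $r(G(c))<\omega^{\gamma+1}$ for every $c$.*

Fix $c$ and write $G=G(c)$. We claim that
$$r\bigl(\underline{F_c}/\underline s\bigr)\ge\omega^{\alpha_c}\qquad\text{for all }s\in G_c.\tag{2}$$
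For empty $s$, this holds because $r(F_c)\ge1$. For nonempty $s$, put $H=N(s,c)$. Then $\underline{H_c}\subseteq\underline{F_c}/\underline s$, so
$$r(H_c)\le r\bigl(\underline{F_c}/\underline s\bigr)<r(F_c).$$
Thus (1) applies to $H$. Since $r(H)\ge\omega^\gamma$, equality holds throughout (1). As $\deg H_e\le\alpha_e$ for every $e$, strict monotonicity of $\oplus$ forces $\deg H_c=\alpha_c$. Also $r(H_c)\ge1$, so $r(H_c)\ge\omega^{\alpha_c}$. This proves (2).

By (2) and (R2),
$$r(F_c)\ge\omega^{\alpha_c}+r(G_c)>r(G_c).$$
The last inequality holds because $\omega^{\alpha_c}k\le r(G_c)<\omega^{\alpha_c}(k+1)$ for some integer $k\ge0$. So (1) applies to $G$ as well, and $\deg G\le\gamma$.

*Step 2: with $T=\underline F$, every $u\in T^{\omega^\gamma}$ splits into subwords $u_c\in\underline{G(c)}$, $c\in C$.*

Let $u$ have length $n$. Given $v\in T/u$, choose a coloring of $uv$ that belongs to $F$, and let $s$ be its restriction to $u$. Group the positions of $v$ according to the list $p\in C^n$ of colors that join them to the positions of $u$. This splits $v$ into subwords belonging to the trees $\underline{N(s,p)}$.

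As $v$ varies, only finitely many pairs $(s,p)$ can occur, because $u$ has only finitely many colorings. Since $r(T/u)\ge\omega^\gamma$, Lemma 1 gives one such pair with $r(N(s,p))\ge\omega^\gamma$.

For this pair, let $s_c$ be the subword of $s$ on the positions $\{i:p_i=c\}$. Since $F$ is closed under subwords, $N(s,p)\subseteq N(s_c,c)$. Hence $s_c\in G(c)$, and we take $u_c=\underline{s_c}$.

Steps 1 and 2, with Lemma 1, give $r(T^{\omega^\gamma})<\omega^{\gamma+1}$. By (R2),
$$r(F)=\omega^\gamma+r(T^{\omega^\gamma})<\omega^{\gamma+1}.\qquad∎$$

## 4. Sums of operators

By Hahn–Banach, a word $(y_1,\dots,y_n)$ in $Y$ is $\varepsilon$-separated if and only if there are $f_1,\dots,f_n\in B_{Y^*}$ with $f_m(y_i-y_j)\ge\varepsilon$ whenever $i\le m<j$. The last functional $f_n$ is arbitrary.

**Proposition 3.** *Let $A,B:X\to Y$ be operators, let $\varepsilon>0$, and let $\lambda=\omega^{\omega^\xi}$. If $J(A,\varepsilon)$ and $J(B,\varepsilon)$ have rank less than $\lambda$, then so does $J(A+B,3\varepsilon)$.*

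*Proof.* Call a word $(x_i,f_i)_{i\le n}$ in $B_X\times B_{Y^*}$ a *certificate* if
$$f_m\bigl((A+B)(x_i-x_j)\bigr)\ge3\varepsilon\qquad(i\le m<j).\tag{3}$$
A certificate colors $(x_1,\dots,x_n)$ by giving the pair $i<j$ the color
$$\bigl(\lfloor f_j(Ax_i)/\varepsilon\rfloor,\ \lfloor f_i(Ax_j)/\varepsilon\rfloor\bigr).$$
These colors lie in a fixed finite set $C\subseteq\mathbb Z^2$, because $A$ is bounded. Let $F$ be the set of all colored words obtained in this way. Subwords of certificates are certificates, so $F$ is a family. By the criterion above, $\underline F=J(A+B,3\varepsilon)$.

Fix $c=(a,b)\in C$. Put $D=A$ if $a-b\ge2$, and $D=B$ if $a-b\le1$. Consider a member of $F_c$ and a certificate that produces it. For $i<m<j$, the colors of the pairs $(i,m)$ and $(m,j)$ give
$$(a-b-1)\varepsilon<f_m(Ax_i-Ax_j)<(a-b+1)\varepsilon.$$
If $D=A$, use the left inequality. If $D=B$, subtract the right inequality from (3). In both cases,
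$$f_m(Dx_i-Dx_j)>\varepsilon\qquad(i<m<j).$$
It follows that $(x_1,x_3,\dots)$ and $(x_2,x_4,\dots)$ both belong to $J(D,\varepsilon)$: the cut between $x_l$ and $x_{l+2}$ is witnessed by $f_{l+1}$. By Lemma 1, $r(F_c)<\lambda$, that is, $\deg F_c<\omega^\xi$.

This holds for every $c$. By Lemma 2, $\deg F\le\bigoplus_c\deg F_c<\omega^\xi$, so $r(F)<\lambda$. ∎

## 5. Proof of the theorem

### (a) Closed ideals

Let $\lambda=\omega^{\omega^\xi}$. Proposition 3 shows that $\mathscr J_\lambda$ is closed under addition.

If $A$ has finite rank, then $AB_X$ is totally bounded. The words of $J(A,\varepsilon)$ therefore have bounded length, and $A\in\mathscr J_\omega\subseteq\mathscr J_\lambda$.

Let $R:W\to X$ and $S:Y\to Z$ have norm at most $M$, where $M>0$. For any $A:X\to Y$, the map $w\mapsto Rw/M$ sends $J(SAR,\varepsilon)$ into $J(A,\varepsilon/M^2)$. Hence $\mathcal J(SAR)\le\mathcal J(A)$. This also covers scalar multiples.

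Finally, moving each term of an $\varepsilon$-separated word by at most $\varepsilon/4$ leaves it $\varepsilon/2$-separated. Thus $\|A-B\|\le\varepsilon/4$ implies $J(A,\varepsilon)\subseteq J(B,\varepsilon/2)$, and $\mathscr J_\lambda$ is norm closed.

### (b) Weak compactness

We must show that $A$ is weakly compact exactly when no $J(A,\varepsilon)$ has an infinite branch. This is James's criterion [5], and we recall its proof.

Suppose that $A$ is weakly compact. Every sequence $(y_i)$ in $AB_X$ has a weak cluster point $y$. By Mazur's theorem, $y$ lies in the norm-closed convex hull of every tail. So there are $m<n$ such that both $\operatorname{co}\{y_1,\dots,y_m\}$ and $\operatorname{co}\{y_{m+1},\dots,y_n\}$ have distance less than $\varepsilon/2$ from $y$. Then $(y_1,\dots,y_n)$ is not $\varepsilon$-separated.

Suppose that $A$ is not weakly compact. The weak\* closure of $AB_X$ in $Y^{**}$ then contains a point $z\notin Y$. Fix $0<\varepsilon<\operatorname{dist}(z,Y)$ and any $y_1\in AB_X$.

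Given $y_1,\dots,y_m$, let $E$ be their span. The restriction of $z$ to $E^\perp\subseteq Y^*$ has norm $\operatorname{dist}(z,E)>\varepsilon$. Choose $f_m\in B_{Y^*}\cap E^\perp$ with $z(f_m)>\varepsilon$. By weak\* approximation, choose $y_{m+1}\in AB_X$ with $f_k(y_{m+1})>\varepsilon$ for all $k\le m$.

Now $f_m(y_j-y_i)>\varepsilon$ whenever $i\le m<j$. Preimages in $B_X$ of the $y_i$ form an infinite branch of $J(A,\varepsilon)$.

### (c) Super weak compactness

We have $A\notin\mathscr J_\omega$ exactly when some $J(A,\varepsilon)$ contains words of every length.

Suppose that $(x_1^n,\dots,x_n^n)\in J(A,\varepsilon)$ for every $n$. Put $x_i^n=0$ for $i>n$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The classes $[(x_i^n)_n]$, $i\in\mathbb N$, form an infinite branch of $J(A_{\mathcal U},\varepsilon)$. By (b), the ultrapower $A_{\mathcal U}$ is not weakly compact.

Conversely, suppose that $A_{\mathcal U}$ is not weakly compact, for an ultrafilter $\mathcal U$ on any set. By (b), some $J(A_{\mathcal U},\varepsilon)$ has an infinite branch $(x_i)$. Choose representatives $(x_i^k)_k$ with values in $B_X$, and fix $n$. The functions
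$$a\longmapsto\Bigl\|\sum_{i\le n}a_iAx_i^k\Bigr\|\qquad(a\in\mathbb R^n)$$
have a common Lipschitz constant and converge pointwise along $\mathcal U$ to $\|\sum_{i\le n}a_iA_{\mathcal U}x_i\|$. They therefore converge uniformly on the compact set $\{a:\sum|a_i|\le2\}$. So $(x_1^k,\dots,x_n^k)\in J(A,\varepsilon/2)$ for some $k$. Since $n$ was arbitrary, $A\notin\mathscr J_\omega$.

### (d) Operators of large index

Following Szlenk's construction [8], put $X_0=\{0\}$ and
$$X_\alpha=\Bigl(\bigoplus_{\beta<\alpha}(\mathbb R\oplus_1X_\beta)\Bigr)_{\ell_2}.$$
By induction, $X_\alpha$ is reflexive, and it is separable when $\alpha$ is countable.

Let $L_\alpha$ be the tree of words $(x_i)$ in $X_\alpha$ such that $\|\sum a_ix_i\|=\sum|a_i|$ for all scalars $a_i$. If $\beta<\alpha$ and $e$ is the vector $(1,0)$ in the $\beta$-th summand, then $L_\alpha/e$ contains a copy of $L_\beta$. By induction, $r(L_\alpha)\ge\alpha$.

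Since $L_\zeta\subseteq J(I_{X_\zeta},2)$, the identity $I_{X_\zeta}$ is a weakly compact operator outside $\mathscr J_\zeta$. By (b), $\xi=\mathcal J(I_{X_\zeta})$ is an ordinal. Thus $\xi>\zeta$ and $\mathscr J_\zeta\subsetneq\mathscr J_\xi$.

### (e) Separable domains

Let $(d_n)$ be dense in $X$, and put
$$T_k(A)=\{(n_1,\dots,n_p):(d_{n_1},\dots,d_{n_p})\in J(A,1/k)\}.$$
For each $x\in B_X$, choose $n(x)$ with $d_{n(x)}\in B_X$ and $\|Ax-Ad_{n(x)}\|\le1/(4k)$. The maps $n\mapsto d_n$ and $x\mapsto n(x)$, together with (R1), give
$$r(T_k(A))\le r(J(A,1/k))\le r(T_{2k}(A)).$$
Let $T(A)$ be the tree on $\mathbb N$ consisting of the empty word and all words $(k)u$ with $k\ge1$ and $u\in T_k(A)$. Then
$$r(T(A))=\sup_k\bigl(r(T_k(A))+1\bigr)=\mathcal J(A).\tag{4}$$
A countable tree with no infinite branch has countable rank. Together with (b), this proves the first assertion of (e).

For the second, we use the coding in [1, Section 4]. Operators between separable spaces form a standard Borel space $\mathfrak L$ of triples $(X,Y,(Ad_n(X))_n)$. Here $X$ and $Y$ are closed subspaces of $C(2^{\mathbb N})$, and the Borel selectors $d_n(X)$ form a dense sequence in $X$. In particular, $d_n(X)$ and $Ad_n(X)$ are Borel functions on $\mathfrak L$.

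Recall the definition of a *coanalytic rank* on a coanalytic subset $W$ of a standard Borel space. It is a map $\rho:W\to\omega_1$ for which there are an analytic relation and a coanalytic relation, each equivalent, whenever $y\in W$, to "$x\in W$ and $\rho(x)\le\rho(y)$". Taking preimages shows that coanalytic ranks pull back under Borel maps. We use the classical fact that the set $\mathrm{WF}$ of trees on $\mathbb N$ with no infinite branch is coanalytic, and that $r$ is a coanalytic rank on it [6, Section 34].

A fixed word $(k,n_1,\dots,n_p)$ belongs to $T(A)$ exactly when $\|d_{n_i}(X)\|\le1$ for all $i$ and
$$\Bigl\|\sum_{i\le m}q_iAd_{n_i}(X)-\sum_{i>m}q_iAd_{n_i}(X)\Bigr\|\ge\frac1k$$
for all $1\le m<p$ and all nonnegative rationals with $\sum_{i\le m}q_i=\sum_{i>m}q_i=1$. These are countably many Borel conditions, so $A\mapsto T(A)$ is Borel. By (4) and (b), the preimage of $\mathrm{WF}$ is the set of weakly compact operators, and the pullback of $r$ is $\mathcal J$. Hence $\mathcal J$ is a coanalytic rank on that set. ∎
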